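\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{A short construction of an absolutely normal\\ and continued fraction normal number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Becher and Yuhjtman constructed an absolutely normal and continued fraction normal
number whose first $N$ partial quotients can be computed with $O(N^4)$ mathematical
operations. We give a short proof of their theorem and lower the count to
$O(N^{1+\epsilon})$. At each step our algorithm assigns a score to every block in a
short list and appends the block with the least score. The analysis needs no
quantitative metric theorem. It rests on the ergodic theorem, Weyl's criterion and
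the basic formulas for convergents.
\end{abstract}

\bigskip

Each irrational $x$ in $(0,1)$ can be written in exactly one way as
\[
x=[a_1,a_2,\dots]=\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}
\]
with positive integers $a_1,a_2,\dots$, which we call its continued fraction digits.
The number $x$ is \emph{continued fraction normal} when each finite block $v$ has,
among these digits, a limiting frequency equal to the Gauss measure of the set of
numbers whose expansion starts with~$v$.

Given an integer $b\geq2$, the number $x$ is \emph{simply normal to base $b$} when
each of $0,\dots,b-1$ has limiting frequency $1/b$ among its digits in base~$b$. It is
\emph{absolutely normal} when this holds for all $b\geq 2$; see
\cite[Chapter~4]{Bugeaud} for equivalent definitions. Both kinds of normality hold
outside a Lebesgue null set, and the question is how to compute an example efficiently.
We prove the theorem of Becher and Yuhjtman \cite[Theorem~1]{BY} in the following
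stronger form.

\begin{Theorem}\label{thm}
An absolutely normal and continued fraction normal number can be computed by an
algorithm that, for every $\epsilon>0$, outputs the first $N$ continued fraction
digits using $O(N^{1+\epsilon})$ mathematical operations and $O(N^{3+\epsilon})$ bit
operations. In particular, both counts are $O(N^4)$.
\end{Theorem}

As in~\cite{BY}, a mathematical operation has unit cost whatever the size of its
operands. We use only addition, subtraction, multiplication, division with remainder
and comparison of integers.
\medskip

{\bf On earlier constructions.}
The problem was raised by Queff\'elec~\cite{Queffelec} and by
Bugeaud~\cite[Problem~10.49]{Bugeaud}. Scheerer~\cite{Scheerer} solved it with an
algorithm of doubly exponential complexity. The polynomial bound of~\cite{BY} builds
on the algorithm of Becher, Heiber and Slaman~\cite{BHS} for absolute normality. Its
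proof maintains one interval for the continued fraction and one for each base in use,
all of comparable lengths. To refine them it applies the central limit theorem for
the logarithms of the denominators of convergents, with optimal error
term~\cite{Morita,Vallee}, a large deviation bound for continued
fractions~\cite{KPW}, and another such bound for integer bases. Becher and
Madritsch~\cite{BM} use the same tools to treat $x$ and $1/x$ together. We know of no
other proof of the polynomial bound. For absolute normality alone, Lutz and
Mayordomo~\cite{LM} reach nearly linear time even in bit complexity.

From \cite{BHS,BY} we keep the plan of appending short blocks found by exhaustive
search. Choosing the candidate that minimises Weyl sums over the newly determined
positions goes back to Schmidt~\cite{Schmidt}. Merging countably many requirements
into one weighted sum is customary for martingales, as in~\cite{LM}. Galatolo, Hoyrup
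and Rojas~\cite{GHR} obtain computable typical points of an ergodic system with no
assumption on the speed of convergence, though without a polynomial time bound.
Temur~\cite{Temur}, working on a different problem, also keeps a single continued
fraction interval and reads the relevant power of each base from its length.
\medskip

{\bf About the proof.}
We keep one interval $I$, the one determined by the continued fraction digits chosen
so far. In each expansion there is a position that separates what $I$ has decided
from what it leaves open. Sums over earlier positions are almost constant on~$I$.
From that position on, a random point of $I$ behaves like a random point of $(0,1)$,
up to a factor~$2$ in the probabilities.

Three choices make the tools of~\cite{BY} unnecessary. First, we measure normality to
base~$b$ by Weyl sums. These vary continuously, so it does not matter how $I$ lies
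with respect to the $b$-ary intervals. Second, we do not prescribe the length of the
next interval. Almost everywhere convergence controls all long averages at once, so
we need not know how many digits in base $b$ a new block will determine. This removes
the central limit theorem. Third, the algorithm takes the best block instead of
looking for one that meets a given tolerance. It is then enough to know that the best
score tends to zero, at whatever speed, and this removes the large deviation bounds.
Like \cite[Theorem~1]{BY}, our statement gives no rate of convergence to normality.
\medskip

{\bf Organisation of the paper.}
Section~\ref{sec:tools} recalls the classical facts we use and proves three elementary
lemmas. Section~\ref{sec:proof} contains the main lemma, followed by the algorithm,
its correctness and its cost.

\section{Definitions and lemmas}\label{sec:tools}

{\bf Notation.}
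A \emph{block} is a finite, possibly empty, sequence of positive integers. The length
of a block $u$ is $|u|$, and $uw$ is the concatenation of $u$ and~$w$. The fractional
part of $x$ is $\{x\}$, and $\mathbb I_I$ is the indicator function of~$I$. On $[0,1)$
we consider the maps $T_b(x)=\{bx\}$ for integers $b\geq2$, the Gauss map
$T(x)=\{1/x\}$ with $T(0)=0$, and the Gauss measure $d\mu=dx/((1+x)\log 2)$.

The map $T$ preserves $\mu$, each $T_b$ preserves Lebesgue measure, and all of them are
ergodic. The two measures have the same null sets. Birkhoff's ergodic theorem therefore
gives the following; see~\cite[Chapter~3]{DK}. If $S$ is one of these maps and $f$ is a
bounded measurable function with mean zero for the corresponding measure, then
\begin{equation}\label{eq:birkhoff}
\lim_{\ell\to\infty}\frac1\ell\sum_{0\leq j<\ell}f(S^jx)=0
\end{equation}
for Lebesgue almost every $x$.

\subsection{Continued fraction intervals}

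Let $u=a_1\dots a_r$ be a block. Starting from $p_{-1}=q_0=1$ and $p_0=q_{-1}=0$, set
$p_j=a_jp_{j-1}+p_{j-2}$ and $q_j=a_jq_{j-1}+q_{j-2}$. Abbreviate
$(p,p',q,q')=(p_r,p_{r-1},q_r,q_{r-1})$, so that $0\leq q'\leq q$ and $|pq'-p'q|=1$.
Put
\[
\varphi_u(y)=\frac{p+p'y}{q+q'y},\qquad
I_u=\varphi_u\big((0,1)\big),\qquad Q(u)=q(q+q').
\]
The following facts are standard~\cite[Chapter~1]{DK}. The interval $I_u$ has length
$1/Q(u)$, and its irrational points are the irrationals whose expansion starts
with~$u$. We have $I_{uw}\subset I_u$, and distinct blocks of equal length give
disjoint intervals. For $0\leq j\leq r$ the map $T^j$ sends $I_u$ onto
$I_{a_{j+1}\dots a_r}$, and on $I_u$ the map $T^r$ is the inverse of~$\varphi_u$.

\begin{Lemma}\label{lemma:Q}
For every block $u$ and positive integer $a$, we have $2Q(u)\leq Q(ua)\leq 3a^2Q(u)$.
\end{Lemma}

\begin{proof}
In $Q(ua)=(aq+q')\big((a+1)q+q'\big)$, the first factor lies between $q+q'$ and
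$a(q+q')$, and the second lies between $2q$ and $3aq$.
\end{proof}

\subsection{Sums associated to continued fraction expansions}

For a nonempty block $v$ let $f_v=\mathbb I_{I_v}-\mu(I_v)$. By definition, an
irrational $x$ is continued fraction normal when \eqref{eq:birkhoff} holds for $S=T$
and every $f=f_v$.

\begin{Lemma}\label{lemma:cf}
Let $u$ be a block and let $k=|u|$.
\begin{enumerate}
\item If $x$ is uniformly distributed in $I_u$, then $T^kx$ has density at most $2$.
\item If $x,y\in I_u$ and $v$ is a nonempty block, then
$\sum_{0\leq j<k}|f_v(T^jx)-f_v(T^jy)|\leq |v|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
{\em 1.} The density at $z$ is $Q(u)\,|\varphi_u'(z)|=q(q+q')/(q+q'z)^2\leq 2$.

{\em 2.} If $j+|v|\leq k$, then $T^jx$ and $T^jy$ both lie in
$I_{a_{j+1}\dots a_{j+|v|}}$. This interval equals $I_v$ or is disjoint from it, so
the $j$th term is zero. Fewer than $|v|$ terms remain, and each is at most~$1$.
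\end{proof}

\subsection{Sums associated to expansions in an integer base}

For an integer $h\geq1$ let $e_h(x)=e^{2\pi ihx}$. Weyl's
criterion~\cite[Chapter~1, Theorem~2.1]{KN} says that a sequence in $[0,1)$ is
equidistributed if and only if the averages of each $e_h$ along it tend to zero. The
$(j+1)$th digit of $x$ in base $b$ is $d$ exactly when $T_b^jx\in[d/b,(d+1)/b)$. Hence
$x$ is absolutely normal if \eqref{eq:birkhoff} holds for every $S=T_b$ and every
$f=e_h$.

\begin{Lemma}\label{lemma:b}
Let $u$ be a block, let $b\geq 2$ and let $k=\lceil\log_bQ(u)\rceil$.
\begin{enumerate}
\item If $x$ is uniformly distributed in $I_u$, then $T_b^kx$ has density at most $2$.
\item If $x,y\in I_u$ and $h\geq1$, then
$\sum_{0\leq j<k}|e_h(T_b^jx)-e_h(T_b^jy)|\leq 4\pi h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
{\em 1.} The point $b^kx$ is uniformly distributed in an interval of length
$\lambda=b^k/Q(u)\geq1$. At most $\lambda+1$ points of this interval have a given
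fractional part, so the density of $\{b^kx\}$ is at most $(\lambda+1)/\lambda\leq2$.

{\em 2.} The $j$th term is at most $2\pi hb^j|x-y|\leq 2\pi hb^j/Q(u)$, and
$\sum_{0\leq j<k}b^j\leq 2b^{k-1}<2Q(u)$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

Lemmas~\ref{lemma:cf} and~\ref{lemma:b} let us treat the two kinds of normality together.

\begin{Definition}
A \emph{test} is a triple $(S,f,k)$ of one of the following forms:
\begin{itemize}
\item[-] $S=T$, $f=f_v$ and $k(u)=|u|$, for a nonempty block $v$. Its \emph{size} is
the sum of the digits of~$v$.
\item[-] $S=T_b$, $f=e_h$ and $k(u)=\lceil\log_bQ(u)\rceil$, for integers $b\geq2$ and
$h\geq1$. Its \emph{size} is $b+h$.
\end{itemize}
We list the tests as $(S_t,F_t,k_t)$, $t=1,2,\dots$, by size, breaking ties by form and
then lexicographically. The \emph{discrepancy} of $x$ for test $t$ and length
$\ell\geq1$ is
\[
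D_{t,\ell}(x)=\Big|\frac1\ell\sum_{0\leq j<\ell}F_t(S_t^jx)\Big|\ \in[0,1].
\]
\end{Definition}

Each size $1,2,\dots$ is taken by finitely many tests, and by at least one. So test $t$
has size at most~$t$. Our goal is an irrational $x$ such that $D_{t,\ell}(x)\to0$ as
$\ell\to\infty$, for every~$t$.

We shall extend a block $u$ by a block $w$ from the finite set
\[
W_n=\{1,\dots,n^2\}^n.
\]
For test $t$ this adds the positions $j$ with $k_t(u)\leq j<k_t(uw)$. Very rough
bounds on their number are enough.

\begin{Proposition}\label{prop:window}
Let $u$ be a block, $w\in W_n$ and $t\leq n$. Then $\ell_t=k_t(uw)-k_t(u)$ satisfies
$n/(2t)\leq\ell_t\leq3n^2$.
\end{Proposition}

\begin{proof}
For a test of the first form, $\ell_t=n$. For a test of the second form,
$2\leq b\leq 2^t$. By Lemma~\ref{lemma:Q} and the inequality $3n^4\leq 8^n$,
\begin{equation}\label{eq:growth}
b^{\lfloor n/t\rfloor}\leq2^n\leq Q(uw)/Q(u)\leq(3n^4)^n\leq 2^{3n^2}\leq b^{3n^2}.
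\end{equation}
Thus $\lfloor n/t\rfloor\leq\ell_t\leq3n^2$, and $\lfloor n/t\rfloor\geq n/(2t)$
because $t\leq n$.
\end{proof}

\begin{Definition}
Let $u$ be a block and $w\in W_n$, with $\ell_t$ as above. The \emph{score} of the
extension at a point $x\in I_{uw}$ is
\[
C_{u,w}(x)=\sum_{t=1}^n2^{-t}\,D_{t,\ell_t}\big(S_t^{k_t(u)}x\big)
=\sum_{t=1}^n\frac{2^{-t}}{\ell_t}\,\Big|\sum_{k_t(u)\leq j<k_t(uw)}F_t(S_t^jx)\Big|.
\]
\end{Definition}

The score hardly depends on the point. By item~2 of Lemmas~\ref{lemma:cf}
and~\ref{lemma:b}, applied to the block $uw$, the inner sum for test $t$ changes by at
most $4\pi t<13t$ as $x$ moves in~$I_{uw}$. Since $\ell_t\geq n/(2t)$ and
$\sum_{t\geq1}t^22^{-t}=6$,
\begin{equation}\label{eq:stable}
|C_{u,w}(x)-C_{u,w}(y)|\leq\sum_{t=1}^n2^{-t}\,\frac{26t^2}{n}\leq\frac{156}{n}
\qquad\text{for all }x,y\in I_{uw}.
\end{equation}

\begin{Lemma}[main lemma]\label{lemma:main}
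There is a sequence $\delta_n\to0$ with the following property. For every $n\geq4$ and
every block $u$, some $w\in W_n$ satisfies $C_{u,w}\leq\delta_n$ on all of $I_{uw}$.
\end{Lemma}

\begin{proof}
{\em A bound that does not depend on $u$.} Let
\[
g_{t,n}(z)=\sup_{\ell\geq n/(2t)}D_{t,\ell}(z),
\qquad
\gamma_n=\sum_{t=1}^\infty2^{-t}\int_0^1g_{t,n}(z)\,dz .
\]
We have $0\leq g_{t,n}\leq1$, and by \eqref{eq:birkhoff}, for each $t$, $g_{t,n}\to0$
almost everywhere as $n\to\infty$. Dominated convergence gives $\gamma_n\to0$. Now let
$x$ be uniformly distributed in $I_u$ and put
\[
G(x)=\sum_{t=1}^n2^{-t}g_{t,n}\big(S_t^{k_t(u)}x\big).
\]
By item~1 of Lemmas~\ref{lemma:cf} and~\ref{lemma:b}, the mean of $G$ is at most
$2\gamma_n$.
\smallskip

{\em Large digits are rare.} Let $r\geq|u|$. The $(r+1)$th continued fraction digit of
$x$ exceeds $n^2$ only if $T^rx<1/n^2$. Conditionally on the block $u'$ of its first
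$r$ digits, $x$ is uniformly distributed in $I_{u'}$. So, by item~1 of
Lemma~\ref{lemma:cf}, this happens with probability at most $2/n^2$. Let $E$ be the
event that $x$ is irrational and that the $n$ digits following $u$ form a block
in~$W_n$. Then $E$ has probability at least $1-2/n\geq1/2$.
\smallskip

{\em Choice of the block.} As $G\geq0$, its mean conditional on $E$ is at most
$4\gamma_n$. Fix $x\in E$ with $G(x)\leq4\gamma_n$, and let $w\in W_n$ be the block
with $x\in I_{uw}$. Since $\ell_t\geq n/(2t)$ for all $t\leq n$, we have
$C_{u,w}(x)\leq G(x)$. By \eqref{eq:stable}, the lemma holds with
$\delta_n=4\gamma_n+156/n$.
\end{proof}

\subsection{Algorithm}

The block appended at step $s\geq 1$ has length
\[
n(s)=4+\big\lfloor\sqrt{\log_2s}\,\big\rfloor .
\]
The numbers $\delta_n$ play no part in the computation.

\begin{description}
\item[\textnormal{\em Initial step, $s=0$.}] Let $u_0$ be the empty block.

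\item[\textnormal{\em Recursive step, $s\geq1$.}] Write $u=u_{s-1}$ and $n=n(s)$. For
each $w\in W_n$, compute a rational number within $1/n$ of the value of $C_{u,w}$ at the
midpoint of~$I_{uw}$. Let $w_s$ be the lexicographically first block for which the
computed number is least. Output $w_s$ and set $u_s=uw_s$.
\end{description}

\subsection{Correctness}

Let $x$ be the irrational number with continued fraction digits $w_1w_2w_3\dots$. It
lies in every~$I_{u_s}$. By Lemma~\ref{lemma:main}, the score of $w_s$ at the midpoint
of $I_{u_s}$ is at most $\delta_{n(s)}+2/n(s)$. So \eqref{eq:stable} gives
\[
C_{u_{s-1},w_s}(x)\leq\eta_s,\qquad\text{where }\ \eta_s=\delta_{n(s)}+158/n(s)\to0 .
\]
Fix a test $t$ and write $K_s=k_t(u_s)$. For all $s$ large enough that $n(s)\geq t$,
the definition of the score and Proposition~\ref{prop:window} give
\[
\Big|\sum_{K_{s-1}\leq j<K_s}F_t(S_t^jx)\Big|\leq2^t\eta_s\,(K_s-K_{s-1})
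\qquad\text{and}\qquad
1\leq K_s-K_{s-1}\leq3n(s)^2 .
\]
Summing over the steps, we get $K_s\geq s-O(1)$ and, because $\eta_s\to0$,
\[
\sum_{0\leq j<K_s}F_t(S_t^jx)=o(K_s).
\]
If $K_s\leq\ell<K_{s+1}$, extending this sum to all $j<\ell$ adds at most
$3n(s+1)^2=O(\log s)=o(K_s)$ terms, each of modulus at most~$1$. Hence
$D_{t,\ell}(x)\to0$. This holds for every test, so $x$ is absolutely normal and
continued fraction normal.

\subsection{Computational complexity}

Between steps we store only $s$ and the integers $p,p',q,q'$ of the current block.
Rationals are kept as pairs of integers. Consider step $s$, with $u=u_{s-1}$ and
$n=n(s)$. Since $n=O(\sqrt{\log s})$, every quantity of the form $n^{O(n)}$
is~$s^{o(1)}$.
\smallskip

{\em Operations at step $s$.}
Finding $n$ and listing the first $n$ tests takes $O(\log s)+2^{O(n)}$ operations.
There are $n^{2n+1}$ pairs $(w,t)$ with $w\in W_n$ and $t\leq n$. For each of them we
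do the following.
\begin{enumerate}
\item Obtain $Q(uw)$ and the midpoint $m$ of $I_{uw}$ from the recurrences for the
convergents. This takes $O(n)$ operations.

\item Obtain $\ell_t$ and the rational number $z=S_t^{k_t(u)}m$. For a test of the
first form, $\ell_t=n$ and $z=\varphi_u^{-1}(m)=(p-qm)/(q'm-p')$. For a test of the
second form, note that $Q(uw)\leq2^{3sn^2}$ by \eqref{eq:growth}. So repeated squaring
of $b$ and binary search give $k_t(u)$, $k_t(uw)$ and $b^{k_t(u)}$ in $O(\log s)$
operations, and then $z=\{b^{k_t(u)}m\}$.

\item Compute exactly the rationals $S_t^jz$ for $0\leq j<\ell_t\leq3n^2$, and from
them approximate $D_{t,\ell_t}(z)$ within $1/n$. The only values to be approximated are
those of $e_h$, the logarithms in $\mu(I_v)$ and one square root. Rounding their
arguments to $O(\log n)$ bits and using power series and bisection, this takes
$n^{O(1)}$ operations.
\end{enumerate}
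The weights $2^{-t}$ add up to less than $1$, so we obtain each score within $1/n$.
Altogether, step $s$ uses $n^{O(n)}\log s=s^{o(1)}$ mathematical operations. The
integers involved have at most $s^{1+o(1)}$ bits, so with schoolbook arithmetic the
step uses at most $s^{2+o(1)}$ bit operations.
\smallskip

{\em Operations for the first $N$ digits.}
Every step outputs at least one digit, so $N$ steps suffice. They use at most
$N^{1+o(1)}$ mathematical operations and $N^{3+o(1)}$ bit operations.
Theorem~\ref{thm} is proved.\qed

\end{document}
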